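# Degasperis–Procesi solitary waves beyond wave breaking and finite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Degasperis–Procesi (DP) equation with linear dispersion under perturbations that are only assumed small in $L^\infty$. They may have infinite energy and momentum of either sign, and they may produce shocks everywhere on the line. We prove that the entropy solution is global and that its shocks decay at the optimal rate $1/t$. We then prove that every smooth solitary wave survives: at all but a small fraction of times, the solution contains a nearly exact copy of the wave, travelling at nearly the original speed. More generally, every Schwartz profile with positive momentum resolves in this sense into finitely many solitons, which persist under such perturbations. The main new tool is a two-point maximum principle, which shows that the negative part of the momentum decays like $t^{-2}$ in a weak norm.

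## 1. Introduction

The DP equation [4],
$$u_t-u_{txx}+2ku_x+4uu_x=3u_xu_{xx}+uu_{xxx},$$
is an integrable model of shallow water waves [3, 5], as are the Korteweg–de Vries and Camassa–Holm (CH) equations. Unlike those two, it supports shocks [2, 16]. This is visible in its weak form
$$u_t+\partial_x\Big(\tfrac12u^2+p*\big(\tfrac32u^2+2ku\big)\Big)=0,\qquad p(x)=\tfrac12e^{-|x|}. \tag{1.1}$$
What is known about its solitary waves depends on $k$.

- For $k=0$ they are peaked. Their orbital and asymptotic stability were proved in [15] and [20].
- For $k>0$ there is a smooth, even, exponentially decaying solitary wave $\phi^c$ for every speed $c>2k$. Li, Liu and Wu proved the orbital stability of these waves [13] and of their well-separated sums [14]; see also [12]. Deng, Johnson and Lafortune [6] proved linear asymptotic stability. Zhou, Wang and Fan [22] obtained soliton resolution for generic Schwartz data. For asymptotic stability in the CH equation, see [23].

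We fix $k>0$. The nonlinear results in the second item rest on two hypotheses. The momentum $w=u-u_{xx}+\frac{2k}3$ is positive, which excludes wave breaking. The perturbation is also at least square integrable, so the water is at rest far away. We ask what happens to a solitary wave when both hypotheses are dropped. The wave then meets an infinite amount of energy, and every shock that it crosses can drain it.

An *entropy solution* is a function $u\in C([0,\infty);L^1_{\rm loc})$, bounded on bounded time intervals, that solves (1.1) in Kruzhkov's sense with the convolution term as a source. A *reference profile* is a Schwartz function $\bar u_0$ with $\bar u_0-\bar u_0''+\frac{2k}3>0$. It need not be small. Both $0$ and $\phi^c$ are reference profiles [13, Section 3].

Our first result says that the flow restores the sign condition asymptotically.

**Theorem 1.1 (Decay of shocks).** *For every reference profile $\bar u_0$ there are $\epsilon,t_0,C>0$ with the following property. If $\|u_0-\bar u_0\|_{L^\infty}\le\epsilon$, then (1.1) has a unique global entropy solution with datum $u_0$, and $|u|\le C$. For $t\ge t_0$,*
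$$|u(t,x)-u(t,x')|\le C\big(t^{-1}+|x-x'|\big)\quad\text{for a.e. }x,x', \tag{1.2}$$
*and $u(t)$ lies within $Ct^{-1/2}$ in $L^\infty$ of a function with $w\ge0$.*

For the main theorem, write $\|h\|_\eta=\|h\|_{L^\infty(-1/\eta,1/\eta)}$.

**Theorem 1.2 (Persistence and resolution).** *Every reference profile $\bar u_0$ determines speeds $c_1>\dots>c_N>2k$, with $N\ge0$, such that the following holds. For every $\eta>0$ there are $\epsilon,T_0>0$ such that, whenever $\|u_0-\bar u_0\|_{L^\infty}\le\epsilon$ and $T\ge T_0$:*

- *(a) (Every soliton survives.) For all $t\in[0,T]$ outside a set of measure at most $\eta T$, there are points $x_1,\dots,x_N$ with*
$$|x_j-c_jt|\le\eta t,\qquad \|u(t,x_j+\cdot)-\phi^{c_j}\|_\eta\le\eta .$$
- *(b) (Nothing else outruns the linear waves.) Let $y$ be a Lipschitz path with $2k+\eta\le\dot y\le1/\eta$. For all $t\in[0,T]$ outside a set of measure at most $\eta T$, the function $u(t,y(t)+\cdot)$ is within $\eta$, in $\|\cdot\|_\eta$, of zero or of a translate of some $\phi^{c_j}$.*

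**Corollary 1.1 (Stability of solitary waves).** *Let $c>2k$ and $\eta>0$. There is $\epsilon>0$ such that, if $\|u_0-\phi^c\|_{L^\infty}\le\epsilon$, then for every $T>0$*
$$\Big|\Big\{t\in[0,T]:\ \inf_{|x_0-ct|\le\eta t}\|u(t,x_0+\cdot)-\phi^c\|_\eta>\eta\Big\}\Big|\le\eta T .$$

The point is that $\epsilon$ does not depend on $T$.

**Remark 1.1.** The perturbations allowed in [13] are small in $L^\infty$, by [13, Proposition 2.3]. For them, [13] gives closeness at all times and on the whole line. We do not prove this in our larger class, and we do not expect it: linear dispersion, run backwards, focuses a small extended wave into a large one. We also obtain no rate for $\epsilon(\eta)$, and no description of the waves slower than $2k$. Conclusions valid for most times are familiar in extended dissipative systems [8].

**Remark 1.2.** The rate in (1.2) is optimal, as shown by periodic shock waves of the type found in [7, 16]. In the variables (2.1) below, extend
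$$U=\cosh\xi+b(t)\sinh\xi,\qquad \xi=x-t\cosh\ell\in(-\ell,\ell),\qquad \dot b=-b^2\cosh\ell,$$
periodically. For $b(0)>0$ this is an entropy solution whose jumps have order $1/t$. It is uniformly close to the rest state $U=1$ when $\ell$ is small and $b(0)\le1$.

The variational method of [9] used in [13] needs finite energy. We replace it by four steps.

- A maximum principle shows that the negative part of the momentum is $O(t^{-2})$ in a weak norm. The shocks then act as a forcing that is integrable in time.
- The third-order Lax problem is reduced to a family of Schrödinger operators. Its eigenvalues drift by at most the integral of the forcing, even when the solution is far from the reference solution.
- The balance of mass shows that, seen from a fast path, time-averaged limits of the solution have finite energy.
- A rigidity theorem identifies these limits as solitons or the rest state.

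Combining a monotonicity property with a rigidity theorem is the strategy of Martel and Merle [18]. The use of Miura maps for soliton stability goes back to Merle and Vega [19]. The Lax pair is from [5]. Bäcklund transformations for the DP equation are due to Rasin and Schiff [21] and to Mao and Wang [17]; we verify the form that we need.

Section 2 contains the first step and Section 3 the second. Section 4 contains the last two and proves the theorems.

## 2. Well-posedness and *a priori* estimates

Put $\kappa=2k/3$ and $u(t,x)=\kappa[U(\kappa t,x+\kappa t)-1]$. Then (1.1) becomes
$$U_t+UU_x+P_x=0,\qquad P=\tfrac32\,p*U^2 . \tag{2.1}$$
We write $m=U-U_{xx}$, which corresponds to $w/\kappa$, and $v=U-1$. A speed $c$ becomes $1+c/\kappa$, so the threshold $2k$ becomes $4$. The solitary wave of speed $s>4$ is denoted by $\Phi_s$. From now on $c$ and $C$ are positive constants.

Let $\mathcal P_M=\{U:0\le U\le M,\ m\ge0\}$. Its elements satisfy $|U_x|\le U$, so it is compact for locally uniform convergence.

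Let $\bar U$ be the solution issued from the reference profile. By [13, Propositions 2.1 and 2.2 and Lemma 2.2], it is global, $\bar m>0$, and $\bar U-1$ is continuous in every $H^r$ and bounded in $L^2$. Moreover,
$$c\le\bar m(t,x)\le C\qquad\text{for all }t\ge0,\ x\in\mathbb R. \tag{2.2}$$
Indeed, with $\rho=\bar m^{-1/6}$, the integral $\int(\rho-\rho^{-1})^2+4\rho_x^2$ is conserved [5]. It dominates $4\int|\rho-\rho^{-1}||\rho_x|$, which bounds $\rho$ above and below.

We approximate entropy solutions by *viscous solutions*,
$$U_t+UU_x+P_x=\nu U_{xx},\qquad U(0)\in1+H^\infty .$$
These are smooth and continue as long as they are bounded. On bounded subsets of $L^\infty$, the map $U\mapsto P_x$ is Lipschitz in $L^1(e^{-|x|/2}dx)$. Kruzhkov's theory [11], applied with this weight, therefore gives two standard facts (compare [2]). Entropy solutions are unique. Also, if viscous solutions are uniformly bounded on $[0,T]$ and their data converge in $L^1_{\rm loc}$ as $\nu\to0$, then they converge in $C([0,T];L^1_{\rm loc})$ to the entropy solution.

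We measure the sign of $m$ by
$$n(x)=\int_{-\infty}^xe^{2(y-x)}m(y)\,dy,\qquad I(b,a)=\int_b^am(x)\sinh^2(x-b)\,dx\quad(b\le a).$$

**Proposition 2.1 (Decay of negative momentum).** *Let $M\ge\sup\bar U+1$. There is $\alpha>0$ with the following property. Take $\delta_0$ small, then $t_0$ large, then $\epsilon$ small, then any $T>t_0$, and finally $\nu$ small. Let $U$ be a viscous solution with $\|U(0)-\bar U(0)\|_\infty\le\epsilon$. Then $|U-\bar U|\le1/t_0$ on $[0,t_0]$. On $[t_0,T]$, as long as $U\le M$, we have*
$$n>0,\qquad I\ge-\delta(t),\qquad\delta(t)=\big(\delta_0^{-1/2}+\alpha(t-t_0)\big)^{-2}.$$

We first record what these inequalities imply, and how $n$ and $I$ evolve.

**Lemma 2.1.** *Let $U\in1+H^\infty$ satisfy $U\le M$ and $n\ge0$. The following hold with $C=C(M)$.*

*(i) $0\le U(y)\le3e^{|x-y|}U(x)$ for all $x,y$, and $P\le CU$.*

*(ii) If $0<\ell\le\frac12$ and $I(b-\ell,\cdot)\ge-\delta$, then $\int_b^{b+\ell}n\le C(\delta/\ell+\ell)$.*

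*(iii) If $I\ge-\delta$ everywhere, with $\delta\le\frac14$, then for every interval $J$*
$$\int_J|U_x|\le C(\sqrt\delta+|J|),\qquad \operatorname{dist}_{L^\infty}(U,\mathcal P_M)\le C\delta^{1/4}. \tag{2.3}$$

*Proof.* Since $m=n_x+2n$, we have $U=(2p+p')*n$, where $p\le2p+p'\le3p$. This gives the first inequality in (i), and also $\int_x^{x+1}n\le C$. Inserting $U(y)\le\min\{M,3e^{|x-y|}U(x)\}$ in the definition of $P$ gives $P\le CU$.

An integration by parts yields
$$I(b,b+y)=n(b+y)\sinh^2y-K(y),\qquad K(y)=\int_0^yn(b+s)(1-e^{-2s})\,ds. \tag{2.4}$$
If $I(b,\cdot)\ge-\delta$, then $K'\ge4(K-\delta)/(e^{2y}-1)$. Hence $(K-\delta)/(1-e^{-2y})^2$ is nondecreasing. Since $K(1)\le C$, we get $K(y)\le\delta+Cy^2$ for $y\le1$. Using this with base point $b-\ell$ and $y=2\ell$ proves (ii).

Next, $U_x=(2p'+p)*n-n$, so $|U_x|\le3M+n$. Together with (ii), this gives the first bound in (2.3). For the second, take $\ell=\delta^{1/4}$ and
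$$\hat U(x)=\frac{\int_0^\ell U(x+s)\sinh^2s\,ds}{\int_0^\ell\sinh^2s\,ds}+\frac{3\delta}{\ell^3}.$$
This function has nonnegative momentum and is within $C\ell$ of $U$. Multiplying it by a constant $1-O(\ell)$ puts it in $\mathcal P_M$. ∎

**Lemma 2.2.** *For a viscous solution,*
$$n_t+Un_x+2Un-\nu n_{xx}=(U-U_x)^2. \tag{2.5}$$
*With $\mathcal L=\partial_t+U(a)\partial_a+U(b)\partial_b-\nu(\partial_a+\partial_b)^2$ and $\Pi=\int_b^am\sinh(x-b)\,dx$,*
$$\mathcal LI=\Pi^2+U(b)\int_b^a\big(I(b,x)-I(b,a)\big)\operatorname{sech}^2\tfrac{x-b}2\,dx. \tag{2.6}$$

*Proof.* We have $m_t+Um_x+3U_xm=\nu m_{xx}$. If $\varphi''=\varphi$, then $(U\varphi'-U_x\varphi)_x=m\varphi$, and so
$$(m\varphi^2)_t+(Um\varphi^2)_x=\big[(U\varphi'-U_x\varphi)^2\big]_x+\nu m_{xx}\varphi^2 .$$
The choice $\varphi=e^x$ gives (2.5). The choice $\varphi=\sinh(x-b)$ gives
$$\mathcal LI=(\Pi+U(b))^2-U(b)^2-2U(b)\int_b^am\varphi\varphi'=\Pi^2-2U(b)\int_b^am\varphi^2\tanh\tfrac{x-b}2 .$$
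Since $m\varphi^2=\partial_xI(b,x)$, an integration by parts gives (2.6). ∎

*Proof of Proposition 2.1.*

**Step 1: the interval $[0,t_0]$.** The difference $d=U-\bar U$ solves
$$d_t+Ud_x-\nu d_{xx}=-\bar U_xd-\tfrac32p'*((U+\bar U)d)+\nu\bar U_{xx}.$$
For small $\epsilon$ and $\nu$, the maximum principle and Gronwall's inequality give
$$|d|\le C(t_0)(\epsilon+\nu)\le1/t_0\quad\text{on }[0,t_0]. \tag{2.7}$$

The slope $Q=U_x$ solves $Q_t+UQ_x+Q^2-\nu Q_{xx}=\frac32U^2-P$. Let $\pi=(\bar m/\inf\bar m)^{2/3}$, so that $1\le\pi\le C$ by (2.2), and put $\bar Q=\bar U_x+2\pi/t$. Since $\pi_t+\bar U\pi_x=-2\bar U_x\pi$,
$$\bar Q_t+\bar U\bar Q_x+\bar Q^2\ge\tfrac32\bar U^2-\bar P+2t^{-2}.$$
Replacing $\bar U$ by $U$ and adding the viscous term costs at most $C(t_0)(\epsilon+\nu)/t<2t^{-2}$. Therefore $Q\le\bar Q$, and $d_x(t_0)\le C/t_0$.

At time $t_0$ it follows that
$$n-\bar n=2d-d_x-3(2+\partial_x)^{-1}d\ge-C/t_0,$$
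so $\inf n(t_0)\ge c$. With $\ell=a-b$, two integrations by parts also give
$$I\ge c(\sinh2\ell-2\ell)-Ct_0^{-1}\sinh2\ell .$$
Hence $I(t_0)>-\delta_0$ if $t_0$ is large.

By (2.5), $n\ge ce^{-2MT}$ at later times, as long as $U\le M$. The same lower bound holds for $U$, so we may assume $\nu\le U$.

**Step 2: a clock.** The gain in (2.6) is proportional to $U(b)$, which may be small. We therefore need a substitute for $t$ that advances slowly where $U$ is small.

Let $\zeta\in C_c^\infty$ be a probability density. Choose it so wide, independently of $t_0$, that $3M\|p*\zeta-\zeta\|_1\le\frac14$ and $\zeta*U(t_0)\ge\frac9{10}$. Set
$$D(t,x)=\int_{t_0}^t\zeta*\big(\tfrac12U^2+P\big)\,ds .$$
The equation gives $D_x=\zeta*(U(t_0)-U(t))+O(\nu T)$, and similarly $|D_{xx}|\le C$. Lemma 2.1(i) gives $D_t\le CU$. Since $\frac12U^2+P\ge U+3p*U-2$,
$$D_t+4D_x\ge4\,\zeta*U(t_0)-2-\tfrac14-O(\nu T)\ge1 .$$
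Thus $D\ge t-t_0$.

**Step 3: the barrier.** Put $h=(\delta_0^{-1/2}+\alpha D(t,b))^{-2}$, with $\alpha\le1$. By Step 2,
$$h\le\delta(t),\qquad\mathcal Lh\ge-C\alpha\,U(b)h^{3/2},$$
and $h$ varies by at most a factor of $2$ on unit intervals. We claim that $I+h>0$.

The set $\{I<0\}$ is bounded on compact time intervals. Indeed, (2.4) and $\inf n>0$ bound $a-b$ on this set, and $m>0$ near spatial infinity. If the claim fails, there is therefore a first time and a pair $b<a$ at which $I+h=0$. At this point $\mathcal L(I+h)\le0$.

Write $h=h(t,b)$. Lemma 2.1(ii) with $\ell=\sqrt h$ gives $\int_b^{b+\sqrt h}n\le C\sqrt h$. By (2.4), $I(b,x)\ge-h/2$ for $0\le x-b\le c\sqrt h$. In particular $a>b+c\sqrt h$. Since $I(b,x)\ge-h=I(b,a)$ for every $x\ge b$, formula (2.6) gives
$$\mathcal LI\ge c\,U(b)h^{3/2}.$$
For small $\alpha$ this contradicts $\mathcal L(I+h)\le0$. ∎

## 3. Spectral estimates

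### 3.1. Reduction to a Schrödinger operator

The spatial Lax equation and its adjoint are
$$\psi_{xxx}-\psi_x=\pm zm\psi, \tag{$\pm$}$$
where $z$ is the spectral parameter. If $W>0$ solves $(+)$, then $F=W_x/W$ solves $F_{xx}+3FF_x+F^3-F=zm$. This can be written without derivatives of $U$:
$$F=R-zU,\qquad R_x=G-\tfrac32F^2,\qquad G_x=R-F^3 . \tag{3.1}$$
The corresponding time evolution is
$$zF_t=\big(G+\tfrac12F^2-RF\big)_x,\quad\text{equivalently}\quad z(F_t+UF_x)=R+\tfrac12F^3-FG. \tag{3.2}$$

**Lemma 3.1.** *Let $z\neq0$. If bounded, locally Lipschitz functions satisfy (3.1) and (3.2), then $U$ solves (2.1).*

*Proof.* By scaling we may take $z=1$. From (3.1),
$$R-R_{xx}=F^3+\tfrac32(F^2)_x,\qquad G-G_{xx}=\tfrac32F^2+(F^3)_x .$$
From (3.2),
$$(F^3)_t=\big(\tfrac34F^4-F^3R+G^2-R^2\big)_x,\qquad (F^2)_t=-R(F^2)_x+\tfrac23(F^3)_x+2FR+F^4-2F^2G .$$
Substitution shows that $1-\partial_x^2$ annihilates $R_t-(G-\frac12R^2-P)_x$. This tempered distribution therefore vanishes. Finally, $U_t+UU_x=R_t+RR_x-G_x=-P_x$. ∎

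**Lemma 3.2.** *For each $M$ there is $\eta_0>0$ with the following property. Suppose that $0\le z\le1$ and $\operatorname{dist}_{L^\infty}(U,\mathcal P_M)\le\eta_0$. Then (3.1) has exactly one bounded solution $(R,G)$ whose linearization is uniformly exponentially stable as $x$ increases.*

*This solution is analytic in $zU\in L^\infty$, and all bounds depend only on $M$. It converges locally uniformly when $zU$ converges in $L^1_{\rm loc}$. If $U\in\mathcal P_M$, then*
$$F\ge1,\qquad 2F_x+F^2\ge1. \tag{3.3}$$

*Proof.* Let $U\in\mathcal P_M$. In the variables $(W,\,2W_x-W,\,2W_{xx}-W_x)$, equation $(+)$ is a cooperative system, which is irreducible even when $m=0$. Its transfer matrices over unit intervals therefore have all entries in $[c,C]$. By Birkhoff's theorem [1], they contract Hilbert's projective metric uniformly. This gives a positive solution on $\mathbb R$ whose direction is uniformly exponentially stable. Since $U$ and $U_x$ are bounded, the stability carries over to $(R,G)$.

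Up to normalization, this solution is the limit as $a\to-\infty$ of the solutions with $W=W_x=W_{xx}=1$ at $a$. For $x>a$ these satisfy $W_{xx}\ge W_x\ge W$ and
$$(2WW_{xx}-W_x^2-W^2)_x=2zmW^2\ge0 .$$
This proves (3.3).

The implicit function theorem in $L^\infty$ extends the solution to a complex neighborhood of uniform size. For uniqueness, note that $e^{\int R}(1,R,G-\frac12R^2)$ solves a linear system whose coefficients are polynomials in $zU$. Stability means that, as $x\to-\infty$, this solution is exponentially smaller than every independent one. Only one direction can have this property. Continuity in $L^1_{\rm loc}$ follows from compactness and uniqueness. ∎

From now on $F,R,G$ denote this solution. Define
$$\mathcal H_z=-\partial_x^2+1-\tfrac32F_x-\tfrac34F^2 .$$
Its quadratic form is $\int\chi_x^2+3F\chi\chi_x+(1-\frac34F^2)\chi^2$, and we write $\operatorname{ind}\mathcal H_z$ for its Morse index. With $X=(\chi,\chi_1)$ and $\chi_1=\chi_x+\frac32F\chi$, the equation $\mathcal H_z\chi=0$ reads $X_x=AX$. Here
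$$A=\begin{pmatrix}-\frac32F&1\\1-3F^2&\frac32F\end{pmatrix},\qquad\text{and we also set}\qquad zB=-RA+\begin{pmatrix}\frac12R_x&0\\2G_x&-\frac12R_x\end{pmatrix}.$$
Both matrices are uniformly bounded for $z$ away from $0$. Multiplying out and using (3.1) shows that (3.2) is equivalent to
$$A_t=B_x+BA-AB. \tag{3.4}$$

For $U=1$ we have $F=\gamma$, where $\gamma>1$ and $\gamma^3-\gamma=z$. Put
$$z_*=\frac2{3\sqrt3},\qquad\varrho(z)=\sqrt{1-\tfrac34\gamma^2},\qquad\sigma(z)=\frac{\gamma^3}z .$$
In this case $A$ has eigenvalues $\pm\varrho$, and $B=-\sigma A$. As $z$ increases from $0$ to $z_*$, the rate $\varrho$ decreases to $0$, and the speed $\sigma$ decreases from $\infty$ to $4$.

On an interval where a solution $\chi$ has no zero, set
$$q=\chi_1/\chi,\qquad f=q-F,\qquad r=q-R,\qquad g=1-G+\tfrac12q^2 . \tag{3.5}$$
Differentiation shows that $(f,r,g)$ solves (3.1) with $z$ replaced by $-z$, and that
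$$q_x=1-\tfrac14q^2-\tfrac34(q-2F)^2,\qquad f_x=-f^2+Ff-(F_x+F^2-1). \tag{3.6}$$

**Lemma 3.3 (Bounds from the spectrum).** *Let $U\in\mathcal P_M$.*

*(i) If $\mathcal H_z\ge0$, then $zU\le14$.*

*(ii) If $\operatorname{ind}\mathcal H_{z_*}\le N$, then $\int_J(v+c_0v^2)\le C(N+1)$ for every bounded interval $J$. Here $c_0,C>0$ depend only on $M$.*

*(iii) If $\mathcal H_{z_*}\ge0$ and $U\to1$ at $\pm\infty$, then $z_*v\le-\tilde g_x$, where $|\tilde g|\le C$ and $\tilde g\to0$ at $\pm\infty$.*

*Proof.* By (3.3) and (3.6), $q_x\le1-q^2/4$, and $f_x\le-f^2$ wherever $f<0$. At distance at least $1$ from the zeros of $\chi$, we therefore have $|q|\le C$ and $f\ge-1$. If $\chi$ has no zeros, then $|q|\le2$ and $f\ge0$.

In case (i) there is a positive solution $\chi$. Hence $F\le2$, and $zU\le R=p*F^3+\frac32p'*F^2\le14$.

In case (ii), a nonzero solution has at most $N+1$ zeros, and we work at distance at least $1$ from them. Put $\mu=1/\sqrt3$, $\tilde r=r-\mu^3$ and $\tilde g=g-\frac12$. Then
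$$z_*v=(f-\mu)-\tilde r=-(f-\mu)^2(f+2\mu)-\tilde g_x,$$
and $f+2\mu\ge2\mu-1>0$. Also,
$$(\tilde r\tilde g)_x=\tilde r^2+\tilde g^2-\tfrac32(f^2-\mu^2)\tilde g-(f^3-\mu^3)\tilde r\ge\tfrac12\tilde r^2-C(f-\mu)^2 .$$
So $v+c_0v^2$ is at most the derivative of a bounded function. This proves (ii).

In case (iii), take $\chi>0$. Any limit of translates of $q$ to infinity is a bounded solution on $\mathbb R$ of $q_x=-(q-\sqrt3)^2$. Hence $q\to\sqrt3$. Since $G\to2$, we get $\tilde g\to0$. ∎

### 3.2. Eigenvalues and eigenfunctions

Fix $M$ and $K$. Let $\mathcal N$ be the set of smooth $U$ such that

- $v$ and all its derivatives tend to zero at infinity,
- $\operatorname{dist}_{L^\infty}(U,\mathcal P_M)\le\eta_0$,
- $\int_x^{x+1}|U_x|\le K$ for all $x$.

We decrease $\eta_0$ when needed. Since $F\to1$ uniformly as $z\to0$, there is $z_->0$ such that $\mathcal H_z>0$ on $\mathcal N$ for $z\le z_-$. The essential spectrum of $\mathcal H_z$ is $[\varrho(z)^2,\infty)$.

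If $\mathcal H_z\chi=E\chi$ with $\chi\in L^2$ and $E<\varrho^2$, then $E$ is simple and
$$-\|\chi\|_2^2\,\partial_zE=\Lambda:=\int F_z\Upsilon\,dx,\qquad\Upsilon=6F\chi^2-3\chi\chi_1 .$$
Here $F_z=\partial_zF$.

**Lemma 3.4 (Uniform transversality).** *There is $E_0>0$ such that $\Lambda\ge c\int|X|^2$ whenever $U\in\mathcal N$, $z_-\le z\le z_*$ and $|E|\le E_0$.*

*Proof.* First let $U\in\mathcal P_M$ be smooth. We show that every solution of $X_x=AX$ satisfies
$$F_z\Upsilon\ge c|X|^2+\frac d{dx}\beta(x,X), \tag{3.7}$$
where $\beta$ is a quadratic form in $X$ with uniformly bounded coefficients.

The form
$$[\phi,\psi]=\phi\psi+\phi_x\psi_x-\phi\psi_{xx}-\phi_{xx}\psi$$
on 2-jets has signature $(+,+,-)$. It is constant in $x$ when $\phi$ solves $(+)$ and $\psi$ solves $(-)$. By (3.3), $W=e^{\int F}$ satisfies $[W,W]\le0$. Reflecting $x$ gives a positive solution $W^*$ of $(-)$ with $[W^*,W^*]\le0$ and $W^*_x\le-W^*$. Then $-CWW^*\le[W,W^*]\le-2WW^*$, and we normalize $[W,W^*]=-1$.

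Put $\psi=W^{1/2}\chi$. The equation $\mathcal H_z\chi=0$ says that $[\psi,W]=0$. Differentiating this relation shows that $\psi$ solves $(-)$. The Wronskian $\psi^*=W^*\psi_x-W^*_x\psi$ solves $(+)$, and
$$[\psi^*,\psi]=[\psi^*,W^*]=0,\qquad W_x\psi^*-W\psi^*_x=\psi .$$
Multiply the jets of $\psi$ and $\psi^*$ by $W^{-1/2}$ and $W^{1/2}$ respectively. The results are injective linear functions of $X$. They depend continuously on the normalized jets of $W$ and $W^*$, which range over a compact set. Define
$$w_0=\psi_x\psi^*-\psi\psi^*_x,\qquad w_1=\partial_xw_0,\qquad w_2=w_0+\psi_{xx}\psi^*_x-\psi_x\psi^*_{xx}.$$
Equations $(\pm)$ and Lagrange's identity give
$$2zm\psi\psi^*=w_2-\partial_xw_1,\qquad 2w_0w_2-w_0^2-w_1^2=[\psi,\psi][\psi^*,\psi^*]. \tag{3.8}$$

A vector orthogonal to a nonzero vector of nonpositive square has nonnegative square, and it is null only if the two are parallel. So the last product in (3.8) is nonnegative.

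Suppose that $w_2=0$ at a point where $X\ne0$. Then $w_0=w_1=0$, so the jets of $\psi$ and $\psi^*$ are parallel. Being orthogonal, they are null, and hence parallel to the jets of both $W$ and $W^*$. This contradicts $[W,W^*]=-1$. Thus $w_2$ is a definite form in $X$. It is positive, because $w_0=W^*\psi_x^2>0$ when $\chi=0$. By compactness, $w_2\ge c|X|^2$.

Now $F_z$ solves $\mathcal MF_z=m$, where $\mathcal M\phi=\phi_{xx}+3(F\phi)_x+(3F^2-1)\phi$. Write $\psi\psi^*=\chi Y$ with $Y=W^{1/2}\psi^*$, so that $Y_x=\frac32FY-\chi$. Differentiating twice gives $\mathcal M^*(\chi Y)=\Upsilon$, where $\mathcal M^*$ is the formal adjoint. Since $F_z$ and $\partial_xF_z$ are bounded, $F_z\Upsilon-m\psi\psi^*$ is the derivative of a bounded quadratic form. Together with (3.8), this proves (3.7).

For $U\in\mathcal N$, choose a smooth $\hat U\in\mathcal P_M$ within $2\eta_0$ of $U$, and use its form $\beta$. The functions $F$ and $F_z$, and the coefficients of the system for $X$, change by $O(\eta_0+|E|)$. So (3.7) survives with $c/2$ in place of $c$. Integrating it proves the lemma. ∎

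It follows that $\operatorname{ind}\mathcal H_z$ increases by one at each point of
$$\Sigma(U)=\{z\in(0,z_*):\ \ker_{L^2}\mathcal H_z\ne0\}=\{z_1<z_2<\cdots\}$$
and is locally constant elsewhere. We put $z_j=z_*$ if $\Sigma$ has fewer than $j$ points. Each $z_j$ is continuous in $U$ for the $L^\infty$ norm. By mollification, these facts and the next lemma also hold for $U\in\mathcal P_M$ tending to $1$ at infinity.

Call $z$ *$d$-isolated* if $z\le z_*-2d$ and $\Sigma\cap[z-d,z+d]\subset\{z\}$.

**Lemma 3.5 (Localization).** *Let $z$ be $d$-isolated. Then $\mathcal H_z$ has no nonzero spectrum in $[-c,c]$. If also $z\in\Sigma$, let $X$ be the eigenfunction and let $\xi=\int x|X|^2/\int|X|^2$ be its center. Then*
$$|X(x')|\le Ce^{-c|x'-x|}|X(x)|\quad\text{whenever $x$ lies between $\xi$ and $x'$.} \tag{3.9}$$
*The constants depend only on $\mathcal N$ and $d$.*

*Proof.* By Lemma 3.4, a small nonzero eigenvalue $E$ reaches zero when $z$ is moved by $O(|E|)$. This proves the first assertion.

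Let $x_0$ be the median of $\chi^2$ and let $x\ge x_0$. Let $\zeta$ be a cutoff rising from $0$ to $1$ on $[x,x+1]$. Then
$$\|\mathcal H_z(\zeta\chi)\|_2\le C|X(x)|,\qquad\operatorname{dist}_{L^2}(\zeta\chi,\mathbb R\chi)^2\ge\tfrac12\|\zeta\chi\|_2^2 .$$
Since $A$ is bounded and $A_{12}=1$, the quantities $|X(x)|^2$ and $\int_x^{x+1}\chi^2$ are comparable. The spectral gap therefore gives $\int_x^\infty|X|^2\le C|X(x)|^2$, which implies exponential decay to the right of $x_0$. The left side is symmetric. In particular $|\xi-x_0|\le C$, and (3.9) follows. ∎

**Proposition 3.1 (Forced evolution).** *Let $U(t)\in\mathcal N$ be a $C^1$ curve in $C^2_b(\mathbb R)$ that solves*
$$U_t+UU_x+P_x=\mathcal E_x,\qquad\|\mathcal E(t)\|_\infty\le\varepsilon(t)\le1. \tag{3.10}$$

*(i) For every $j$ and all $t<t'$, we have $|z_j(t')-z_j(t)|\le C\int_t^{t'}\varepsilon$, with $C$ depending only on $\mathcal N$.*

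*(ii) Suppose that $z=z_j(t)$ stays $d$-isolated, and normalize $X$ by $\Lambda=1$. Then $|\dot\xi|\le C$. For every Lipschitz path $y$, writing $e=X/|X|$, we have*
$$\frac d{dt}\log|X(t,y(t))|=(B+\dot yA)e\cdot e+O\big(\varepsilon(t)(1+|y-\xi|)\big). \tag{3.11}$$

*(iii) For bounded $\dot y$ and $y\ge\xi$, the main term in (3.11) is arbitrarily close to $\varrho(z)(\sigma(z)-\dot y)$, provided that $U(t)$ is close enough to $1$ on a long enough interval centered at $y$.*

*Proof.* The quantities $F$, $z_j<z_*$ and $X$ depend smoothly on $U$. We differentiate them separately in the directions $-(UU_x+P_x)$ and $\mathcal E_x$.

The computation in Lemma 3.1 is an identity between variations at a fixed time. Bounded solutions of the linearization of (3.1) are unique. Hence the derivative of $F$ in the first direction is given by (3.2). By (3.4), the variation $BX$ of $X$, with $z$ fixed, solves the linearized eigenvalue problem.

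This variation also preserves $\Lambda=-\int X\wedge A_zX$. Indeed, the $z$-derivative of (3.4) gives $\partial_t(X\wedge A_zX)=\partial_x(X\wedge B_zX)$. So the first direction contributes $0$ to $\dot z$ and $BX$ to $X_t$.

Denote derivatives in the second direction by a prime. Call a function *small* if it equals $\phi_0+\partial_x\phi_1$ with $\|\phi_0\|_\infty+\|\phi_1\|_\infty\le C\varepsilon$. The functions $F$ and $F_z$ have uniformly bounded variation on unit intervals. In the integrals below, we can therefore remove the derivative from $\phi_1$ by integrating by parts.

At fixed $z$, the pair $(R',G')$ solves the stable linearized system with source $3z\mathcal E_x(F,F^2)$. It is therefore $O(\varepsilon)$, and $F'=R'-z\mathcal E_x$ is small. By Cauchy's estimate in $z$, so is $(F_z)'$.

Now let $z=z_j$ vary with $U$, which adds $z'F_z$ to $F'$. We have
$$(X\wedge X')_x=-F'\Upsilon .$$
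Integrating over $\mathbb R$ gives $|z'|\Lambda\le C\varepsilon\int|X|^2$. With Lemma 3.4, this proves (i). It also shows that the total derivatives $F'$ and $(F_z)'$ are small.

Integrating over half-lines and using (3.9) gives $|X\wedge X'|\le C\varepsilon|X|^2$, that is, $|e'|\le C\varepsilon$. Since $\partial_x\log|X|=Ae\cdot e$, it follows that
$$X'=\lambda X+O\big(\varepsilon(1+|x-\xi|)|X|\big)$$
for a number $\lambda$. The condition $\Lambda'=0$ then gives $\lambda=O(\varepsilon)$. Altogether,
$$|X_t-BX|\le C\varepsilon(1+|x-\xi|)|X|. \tag{3.12}$$
This implies (3.11) and, with (3.9), the bound on $\dot\xi$.

For (iii), use compactness. In the limit $U=1$, the bound (3.9) forces $Ae=-\varrho e$, while $B=-\sigma A$. ∎

## 4. Persistence of Degasperis–Procesi solitons

We begin by defining the speeds. For $\bar U(0)$, the stability in Lemma 3.2 shows that $F-\gamma$ and $F_x$ decay faster than any power. So $\mathcal H_{z_*}$ has a rapidly decaying potential, and hence finitely many negative eigenvalues. By Lemma 3.4, a negative eigenvalue stays away from zero as $z$ increases. Thus $\Sigma(\bar U(0))$ is a finite set $\{\bar z_1<\dots<\bar z_N\}$. By Proposition 3.1 it equals $\Sigma(\bar U(t))$ for all $t$. We set $\bar z_{N+1}=z_*$ and
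$$\sigma_j=\sigma(\bar z_j),\qquad c_j=\kappa(\sigma_j-1),\qquad1\le j\le N.$$

*Proof of Theorem 1.1.* Fix $z_0\in(0,\bar z_1)$ and $M\ge2+\max\{14/z_0,\sup\bar U\}$. Define $\mathcal N$ with the constant $K$ supplied by (2.3). By Lemma 3.3(i) and compactness, we may take $\eta_0$ so small that
$$U\in\mathcal N\ \text{ and }\ \mathcal H_{z_0}\ge0\quad\Longrightarrow\quad U\le M-1. \tag{4.1}$$

Truncate and mollify the initial perturbation, and let $U$ be the viscous solution of Proposition 2.1. Let $U^\tau$ be its spatial mollification at scale $\tau=\nu^{1/3}$. Then $U^\tau$ solves (3.10) with
$$\mathcal E=\nu U^\tau_x-\big(\tfrac12+\tfrac32p*\big)\big((U^2)^\tau-(U^\tau)^2\big).$$
Consider $t\in[t_0,T]$, as long as $U\le M$. By (2.3), $U^\tau\in\mathcal N$, and we can take $\varepsilon(t)=C(\delta(t)+\tau^2)$. For small $\nu$ this gives the bound
$$\int_{t_0}^T\varepsilon(t)\,dt\le C\sqrt{\delta_0}, \tag{4.2}$$
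with $C$ independent of $T$.

By (2.7), $z_j(U^\tau(t_0))\to\bar z_j$ as $\epsilon,\nu\to0$. Proposition 3.1(i) then yields
$$|z_j(U^\tau(t))-\bar z_j|\le C\sqrt{\delta_0},\qquad1\le j\le N+1. \tag{4.3}$$
For small $\delta_0$ we get $z_1>z_0$. Then (4.1) and (2.3) give $U\le M-\frac12$. So the bound $U\le M$ persists up to time $T$.

Letting $\nu\to0$ gives the entropy solution on $[0,T]$, and $T$ is arbitrary. Since $\delta(t)\le Ct^{-2}$, the remaining assertions follow from (2.3). ∎

For Theorem 1.2 we observe the solution from a moving point. Fix $\sigma'>4$ and a large $K'$. Let $\mathfrak X$ be the set of pairs $(U,y)$, defined for all $t\in\mathbb R$, such that

- $0\le U\le M$;
- on every unit interval, $U(t)$ has variation at most $K'$ and is $K'$-Lipschitz in $t$ with values in $L^1$;
- $y(0)=0$ and $\sigma'\le\dot y\le K'$.

This set is compact in $C_{\rm loc}(\mathbb R;L^1_{\rm loc})\times C_{\rm loc}(\mathbb R)$. It carries the continuous flow
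$$S_t(U,y)=\big(U(t+\cdot,y(t)+\cdot),\ y(t+\cdot)-y(t)\big).$$
The following proposition is proved at the end of the section.

**Proposition 4.1 (Rigidity).** *Let $\mathbb P$ be an ergodic invariant probability measure on $\mathfrak X$, and put $s=\mathbb E\,y(1)$. Suppose that almost surely $U$ solves (2.1), takes values in $\mathcal P_M$, and tends to $1$ as $|x|\to\infty$, locally uniformly in $t$. Then one of the following holds almost surely:*

- *$U\equiv1$;*
- *$U(0)$ is a translate of $\Phi_s$, and $\Sigma(U(0))=\{\sigma^{-1}(s)\}$.*

We also need the flux of mass. For large $L$, let $\theta(x)=\operatorname{sech}(x/L)$ and $\Theta(x)=\int_{-\infty}^x\theta$. Put $\theta_1=\theta+3p*\theta$, and define
$$J_L(U,s)=\int\theta\big(\tfrac12U^2+P-2-sv\big)=\int(\theta_1-s\theta)v+\tfrac12\int\theta_1v^2 .$$
Since $\theta''\le L^{-2}\theta$, we have $p*\theta\le(1-L^{-2})^{-1}\theta$. So $s\theta-\theta_1\ge0$ for $s\ge\sigma'$ and large $L$.

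For a solution of (3.10) and two Lipschitz paths $y,Y$,
$$\frac d{dt}\int\big(\Theta(x-y)-\Theta(x-Y)\big)v\,dx=J_L\big(U(t,y+\cdot),\dot y\big)-J_L\big(U(t,Y+\cdot),\dot Y\big)+O(L\varepsilon). \tag{4.4}$$

*Proof of Theorem 1.2.* Suppose that (a) or (b) fails, for a fixed $\eta$, along sequences $\epsilon_i\to0$ and $T_i\to\infty$.

**Step 1: the limit measure.** Run the preceding proof with parameters $\delta_0=\delta_{0,i}\to0$ and $t_0=t_i\to\infty$. These can be chosen to vary so slowly that all the smallness conditions hold and $t_i=o(T_i)$. Let $U_i$ be the mollified viscous solution. For sufficiently small viscosities, (2.3) and $L^1_{\rm loc}$ convergence make $U_i$ uniformly $o(1)$-close to the entropy solution on any prescribed bounded subset of $[t_i,T_i]\times\mathbb R$. It is therefore enough to prove the conclusions for $U_i$.

In case (b), let $y_i$ be the offending path. In case (a), pass to a subsequence on which a fixed index $j$ fails for a positive fraction of times, and fix $\sigma'\in(4,\sigma_j)$. By (4.3), $z_j(U_i(t))$ is uniformly isolated. Let $\xi_i(t)$ be the center of its eigenfunction. By (2.7) and Proposition 3.1 applied to $\bar U$, we may assume that $\xi_i(t_i)=O(t_i)$.

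We do not know yet that $\xi_i$ moves faster than the linear waves. We therefore use its envelope
$$y_i(t)=\max_{t_i\le t'\le t}\big(\xi_i(t')+\sigma'(t-t')\big).$$
It satisfies $y_i\ge\xi_i$ and $\sigma'\le\dot y_i\le C$. Moreover, $\dot y_i=\sigma'$ wherever $y_i>\xi_i$.

In both cases, extend $U_i$ constantly and $y_i$ linearly outside $[t_i,T_i]$. Average the Dirac masses at $S_t(U_i,y_i)$ over $t_i+\sqrt{T_i}\le t\le T_i-\sqrt{T_i}$. A subsequence of these averages converges to an invariant probability measure $\mathbb P$ on $\mathfrak X$.

Every point $(U,y)$ of its support is a limit of such shifts. By (2.3), $U$ solves (2.1) and takes values in $\mathcal P_M$, and the convergence is locally uniform.

**Step 2: the limit has finite energy.** By (4.3), any local limit of translates of the profiles $U_i(t)$, $t_i\le t\le T_i$, satisfies $\operatorname{ind}\mathcal H_z\le N$ for all $z<z_*$. The same then holds at $z=z_*$. Lemma 3.3(ii) and compactness give numbers $\eta_i\to0$ such that
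$$\int_J(v_i+c_0v_i^2)\le C+\eta_i|J|$$
for all intervals $J$ and all $t\in[t_i,T_i]$. Integrating over the level sets of an integrable weight $\omega\ge0$, we obtain
$$\int\omega(v_i+c_0v_i^2)\le C\|\omega_x\|_1+\eta_i\|\omega\|_1 .$$

With $\omega=\dot y_i\theta-\theta_1$, this shows that the flux through $y_i$ is at least
$$\tfrac12\int\theta(x-y_i)v_i^2\,dx-C-CL\eta_i .$$
Next let $Y_i(t)=y_i(T_i)+V(T_i-t)$, where $V=4/c_0$. Then $\frac12\theta_1\le c_0V\theta$. With $\omega=\theta_1+V\theta$, we see that the flux through $Y_i$ is at most $C+CL\eta_i$.

The integral on the left of (4.4) vanishes at $T_i$. At $t_i$ it is $o(T_i)$, by (2.7) and the $L^2$ bound on $\bar U-1$. We integrate (4.4), divide by $T_i$, and let $i\to\infty$. This gives $\mathbb E\int\theta v(0)^2\le C$, with $C$ independent of $L$. Hence
$$\mathbb E\int_{\mathbb R}v(0,x)^2\,dx<\infty .$$
By invariance, almost surely $v\in L^2([-T,T]\times\mathbb R)$ for all $T$. Since $U$ is Lipschitz in $(t,x)$, it tends to $1$ at spatial infinity, locally uniformly in $t$. So Proposition 4.1 applies to almost every ergodic component of $\mathbb P$.

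**Step 3: proof of (b).** Suppose that $\Phi_s$ occurs in the limit, with $z=\sigma^{-1}(s)\notin\{\bar z_1,\dots,\bar z_N\}$. By (4.3) and Lemma 3.5, the operators $\mathcal H_z$ of $U_i(t)$ have uniformly bounded inverses for large $i$. On the other hand, suitably translated solutions of $\mathcal H_z\chi=0$ converge locally to the decaying eigenfunction of $\Phi_s$. Cutting them off far from its center contradicts the bound on the inverses.

So almost surely $U(0)$ equals $1$ or a translate of some $\Phi_{\sigma_j}$. By weak convergence, the fraction of bad times in (b) tends to zero. This is a contradiction.

**Step 4: proof of (a).** Integrate (3.11) along $y_i+\ell$, with $\ell>0$ fixed. At time $T_i$ we have $\log|X|\le C$. At time $t_i$ we have $\log|X|\ge-C(1+\ell)$, because $y_i(t_i)=\xi_i(t_i)$. By (4.2), the error term contributes at most $C(1+\ell+T_i)\sqrt{\delta_{0,i}}=o(T_i)$.

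Divide by $T_i$, let $i\to\infty$, and then let $\ell\to\infty$. By Step 2 and Proposition 3.1(iii),
$$\varrho(\bar z_j)\big(\sigma_j-\mathbb E\,y(1)\big)\le0 . \tag{4.5}$$

Consider a point of the support of $\mathbb P$. Along a subsequence of the shifts that approximate it, the lag $y_i-\xi_i$ either tends to infinity or stays bounded. In the first case $\dot y\equiv\sigma'$. In the second case $\bar z_j\in\Sigma(U(0))$, by (3.9).

By Proposition 4.1, almost every ergodic component therefore either has mean speed $\sigma'<\sigma_j$, or consists of translates of $\Phi_{\sigma_j}$ and has mean speed $\sigma_j$. By (4.5), the components of the first kind have total weight zero.

It follows that, for any fixed tolerance and all but an arbitrarily small fraction of times, $U_i(t)$ is locally close to a translate of $\Phi_{\sigma_j}$ centered within a bounded distance of $y_i(t)$.

Finally, the ergodic theorem gives $\mathbb E|y(\ell)-\sigma_j\ell|=o(\ell)$ as $\ell\to\infty$. Averaging the increments $y_i(t+\ell)-y_i(t)$ over $t$ gives
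$$\sup_{t_i\le t\le T_i}|y_i(t)-\sigma_jt|=o(T_i).$$
This contradicts the failure of (a). ∎

*Proof of Corollary 1.1.* Let $\Phi_s$ be the rescaled solitary wave. The pair consisting of $\Phi_s(x-st)$ and $y=st$ is a fixed point of $S_t$. Applying Proposition 4.1 to the Dirac mass at this point gives $\Sigma(\Phi_s)=\{\sigma^{-1}(s)\}$. So $N=1$, and $c_1$ is the speed of the given wave. Theorem 1.2(a) covers $T\ge T_0$, and (2.7) covers $T\le T_0$. ∎

It remains to prove the rigidity statement.

*Proof of Proposition 4.1.*

**Step 1: every eigenvalue has speed $s$.** Since $U$ is Lipschitz, its mollification at scale $\tau$ solves (3.10) with $\varepsilon=O(\tau^2)$. Let $\tau\to0$ in Proposition 3.1 and its proof. We find that $\Sigma(U(t))$ is independent of $t$, that (3.2) holds, and that normalized eigenfunctions satisfy $X_t=BX$. By ergodicity, $\Sigma$ is almost surely constant.

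Let $z\in\Sigma$, and put $\phi_\ell=\log|X(0,\ell)|$. By (3.11), $\phi_\ell\circ S_1-\phi_\ell$ is bounded. Its mean is zero, since $(\phi_\ell\circ S_t-\phi_\ell)/t\to0$ boundedly and in probability. Letting $\ell\to\infty$ and using Proposition 3.1(iii), we get $\varrho(z)(\sigma(z)-s)=0$. Hence $\Sigma\subset\{\sigma^{-1}(s)\}$.

**Step 2: if $\Sigma$ is empty, then $U\equiv1$.** Take expectations in (4.4) with $Y=y+\ell$, and let $\ell\to\infty$. By invariance and dominated convergence,
$$\mathbb E\int_0^1J_L\big(U(t,y+\cdot),\dot y\big)\,dt=0 .$$
Since $\mathcal H_{z_*}\ge0$, Lemma 3.3(iii) bounds the linear part of $J_L$ from below by $-CL^{-1}\int\theta|\tilde g|$. This quantity is uniformly bounded and tends to zero as $L\to\infty$. Fatou's lemma gives $\mathbb E\int_0^1\!\int v^2=0$.

**Step 3: removing the soliton.** Suppose that $\Sigma=\{z\}$. Then the eigenfunction $\chi$ is a ground state, so we may take $\chi>0$. Define $(f,r,g)$ by (3.5). Thus $f=\psi_x/\psi$, where $\psi=W^{1/2}\chi$. From (3.2) and $X_t=BX$ we get
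$$zf_t=\big(G-\tfrac12F^2-Rf\big)_x=-\big(g+\tfrac12f^2-rf\big)_x .$$
So $(f,r,g)$ solves both (3.1) and (3.2) with $-z$ in place of $z$.

Put $\mu_\pm=\gamma/2\pm\varrho$. These are the two roots of $\mu-\mu^3=z$ in $(0,1)$. We have $f\ge0$, and $f\to\mu_\pm$ as $x\to\mp\infty$, locally uniformly in $t$. Set $\Delta=1-f^2-2f_x$. Then
$$\psi^2\Delta=[\psi,\psi]=2z\int_{-\infty}^xm\psi^2>0 .$$
In particular $f_x<\frac12(1-f^2)$, so $f<1$. It follows that
$$\tilde x=x+\log\frac{1-f}{1+f},\qquad\frac{\partial\tilde x}{\partial x}=\frac\Delta{1-f^2},$$
is a locally bi-Lipschitz change of variable of the whole line.

Write $a=g+r-\frac12$ and $b=g-r-\frac12$. In these variables (3.1) reads
$$(e^{-x}a)_x=-e^{-x}(1+f)^2\big(f-\tfrac12\big),\qquad(e^xb)_x=-e^x(1-f)^2\big(f+\tfrac12\big). \tag{4.6}$$
The time equation reads $-z(f_t+Uf_x)=\Gamma(f,a,b)$, where
$$2\Gamma(f,a,b)=(1-f)a-(1+f)b-f(1-f^2).$$
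Define functions of $(t,\tilde x)$ by
$$\tilde f=-f,\qquad\tilde a=\frac{1-f}{1+f}\,a-f(1-f),\qquad\tilde b=\frac{1+f}{1-f}\,b+f(1+f),\qquad z\tilde U=\frac{\tilde a-\tilde b}2-\tilde f .$$
Then $e^{-\tilde x}\tilde a=e^{-x}(a-f-f^2)$ and $e^{\tilde x}\tilde b=e^x(b+f-f^2)$. Differentiating these identities shows that $(\tilde f,\tilde a,\tilde b)$ solves (4.6) in $\tilde x$. Substitution also gives
$$\Gamma(\tilde f,\tilde a,\tilde b)=\Gamma(f,a,b),\qquad(\partial_t+U\partial_x)\tilde x=U+\frac{2\Gamma}{z(1-f^2)}=\tilde U .$$
Thus the new functions solve (3.1) and (3.2) with parameter $+z$. By Lemma 3.1, $\tilde U$ solves (2.1).

We check the remaining hypotheses for $\tilde U$. Solving (4.6) by convolution and using $|\tilde f|<1$ gives $|\tilde U|\le C/z$. Since $\tilde f\to-\mu_\pm$, we also get $\tilde U\to1$ at infinity. The function $\tilde\psi=1/(\psi(1-f^2))$ has logarithmic derivative $\tilde f$ in $\tilde x$, so it solves $(+)$ for $\tilde m$. Moreover,
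$$[\tilde\psi,\tilde\psi]=\frac1{[\psi,\psi]},\qquad\partial_{\tilde x}[\tilde\psi,\tilde\psi]=-2z\tilde m\tilde\psi^2 .$$
Since $[\psi,\psi]$ is nondecreasing, $\tilde m\ge0$.

The construction commutes with $S_t$. So the law of $(\tilde U,y)$ satisfies the hypotheses of the proposition, with larger constants and the same $s$. By Step 1, $\Sigma(\tilde U)\subset\{z\}$.

**Step 4: nothing is left.** Let $\tilde W$ be the positive solution of Lemma 3.2 for $\tilde U$. The Wronskian of $\tilde W$ and $\tilde\psi$ is orthogonal to $\tilde W$ for the form $[\cdot,\cdot]$. Hence
$$\tilde\chi=\tilde W^{-1/2}\big(\tilde W_{\tilde x}\tilde\psi-\tilde W\tilde\psi_{\tilde x}\big)$$
solves $\mathcal H_z\tilde\chi=0$ for $\tilde U$. It is positive, and it grows at the exponential rate $\varrho$ at both ends of the line. The ratio of an $L^2$ solution to $\tilde\chi$ would be monotone and would tend to zero at both ends, so it would vanish. Thus $\Sigma(\tilde U)$ is empty, and $\tilde U\equiv1$ by Step 2.

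It follows that $\tilde\psi=C_+e^{-\mu_+\tilde x}+C_-e^{-\mu_-\tilde x}$ with $C_\pm>0$. Up to a translation, this determines $\tilde f$, then $f$, and then $U(0)$, in terms of $z$ alone. The same argument applies to the Dirac mass at the solitary wave of speed $s$, which is not constant. The profile so determined is therefore $\Phi_s$. ∎
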